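# A short proof of Nevins's description of the DeBacker parametrization for $\mathrm{SL}_n$ and $\mathrm{Sp}_{2n}$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nevins matched the partition classification of the rational nilpotent orbits of $\mathrm{SL}_n$ and $\mathrm{Sp}_{2n}$ over a local field with DeBacker's classification by facets of the Bruhat–Tits building. We prove her theorem, for both groups and every depth $r$ at once, by linear algebra over the residue field. A second point of DeBacker's set $\mathcal B_r(Y,H,X)$ yields a filtration stable under the leading parts of $X$ and $Y$, and these matrices have very few stable subspaces.

## 1. Introduction

Nevins [N, Theorems 4.2 and 5.6] attaches to each rational nilpotent orbit of $\mathrm{SL}_n$ or $\mathrm{Sp}_{2n}$ an explicit matrix $X$ and an affine subspace $E$ of the standard apartment. She proves that $X$, together with any maximal $r$-facet of $E$, gives the distinguished pair that DeBacker [D] assigns to the orbit. The difficulty is to show that no facet of $\mathcal B_r(Y,H,X)$, in any apartment, has dimension greater than $\dim E$.

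**Previous proofs.** I know of two approaches.

1. Nevins reduces to irrational $r$ and lifts competing pairs to Lie triples. She then studies cycles in a graph for $\mathrm{SL}_n$, and carries out a long count of roots for $\mathrm{Sp}_{2n}$. According to [BMNY, §1], an error in the proof of Theorem 4 of the journal version was corrected by J. W. Yap.

2. The simplest previous route is due to Bernstein, Ma, Nevins and Yap [BMNY, §6]. For linear and classical groups they identify $\mathcal B_0(Y,H,X)$ with the building of the centralizer of the triple, which gives its dimension. They integrate the triple to a homomorphism from $\mathrm{SL}_2$ and view $\mathcal B_0(Y,H,X)$ as a fixed-point set. They then use lattice models of both buildings, semisimplicity of $\mathrm{SL}_2$-modules over the residue field, and a lifting theorem of McNinch. Other depths follow by translation [D, Remark 5.1.5]. Their theorem covers more groups than we treat here.

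**What is new.** We prove directly that

$$E\subseteq \mathcal B_r(Y,H,X)\subseteq G_x\cdot E$$

for a general point $x\in E$, where $G_x$ is the parahoric subgroup (Proposition 3). The dimension bound, and with it Nevins's theorem, follows at once.

The proof uses three basic facts: two points of a building lie in a common apartment, a Jordan block and its opposite act irreducibly, and Hensel's lemma. It needs no centralizer or second building, no integration of triples, no complete reducibility, no lifting of modules, and no change of depth. No lemma of [N] or [BMNY] is used, nor is DeBacker's bijection.

The dimension bound is proved whenever the residual characteristic $p$ is at least the largest part of the partition (with $p$ odd for $\mathrm{Sp}_{2n}$). Section 6 shows that it fails whenever $p$ is smaller than that part.

The guiding idea, that maximality of a facet should be visible over the residue field, is DeBacker's; see his description of the case $r=0$ in [D, §1.2]. The end of Lemma 2 is the usual argument for Springer's theorem on residue forms [L, Chapter VI].

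## 2. Definitions and statement

Let $k$ be a non-archimedean local field with uniformizer $\varpi$, valuation $\operatorname{val}$ with $\operatorname{val}\varpi=1$, and residue field $\mathfrak f$ of characteristic $p$. Fix $r\in\mathbb R$ and $n\ge2$. The group $G$, with Lie algebra $\mathfrak g$, acts on a vector space with basis $(e_a)_{a\in I}$. Its standard apartment is denoted $\mathcal A$.

- For $G=\mathrm{SL}_n(k)$, we have $I=\{1,\dots,n\}$ and $\mathcal A=\{x\in\mathbb R^I:\sum x_a=0\}$.
- For $G=\mathrm{Sp}_{2n}(k)$, we have $I=\{\pm1,\dots,\pm n\}$ and $\mathcal A=\{x\in\mathbb R^I:x_{-a}=-x_a\}$. The form is $\langle e_a,e_b\rangle=\operatorname{sgn}(a)\delta_{a,-b}$. The adjoint of a matrix $Z$ is given by $Z^\#_{ab}=\operatorname{sgn}(ab)Z_{-b,-a}$. Thus $G=\{g:g^\#g=1\}$ and $\mathfrak g=\{Z:Z^\#=-Z\}$.

In both cases the Coxeter number is $h=|I|$.

### The building

For $x\in\mathcal A$ and $s\in\mathbb R$, put

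$$M_{x,s}=\{Z\in k^{I\times I}:\ \operatorname{val}Z_{ab}+x_a-x_b\ge s\text{ for all }a,b\}.$$

Then $M_{x,s}M_{x,s'}\subseteq M_{x,s+s'}$. Written in matrix entries, the definition of the Moy–Prasad lattices reads

$$\mathfrak g_{x,s}=\mathfrak g\cap M_{x,s},\qquad \mathfrak g_{g\cdot x,s}=g\,\mathfrak g_{x,s}\,g^{-1}\quad(g\in G).\tag{1}$$

The lattice $\mathfrak g_{x,s+}$ is defined by strict inequalities. For $x\in\mathcal A$, the building $\mathcal B$ and the parahoric subgroup $G_x$ satisfy

$$\mathcal B=G_x\cdot\mathcal A,\qquad G_x\subseteq M_{x,0}.\tag{2}$$

The equality holds because any two points lie in an apartment and $G_x$ is transitive on the apartments through $x$ [BT, §7.4]. The inclusion holds because $G_x$ is generated by the diagonal elements of $G$ with unit entries and the affine root groups $U_\psi$ with $\psi(x)\ge0$ [T, §3]. These all lie in the ring $M_{x,0}$.

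### DeBacker's definitions

The *$r$-facets* of $\mathcal A$ are the cells of the locally finite arrangement of hyperplanes $x_a-x_b+m=r$, where $a\ne b$ and $m\in\mathbb Z$.

The *generalized $r$-facets* are the classes of points $z\in\mathcal B$ having the same pair $(\mathfrak g_{z,r},\mathfrak g_{z,r+})$. The group $G$ permutes them and preserves their dimensions. If one of them meets $\mathcal A$, the intersection is an $r$-facet of the same dimension [D, §3.2].

A *Lie triple* $(Y,H,X)$ in $\mathfrak g$ satisfies $[H,X]=2X$, $[H,Y]=-2Y$ and $[X,Y]=H$. It determines a union of generalized $r$-facets

$$\mathcal B_r(Y,H,X)=\{z\in\mathcal B: X\in\mathfrak g_{z,r},\ Y\in\mathfrak g_{z,-r}\}.$$

Suppose $p>3(h-1)$. Let $F$ be an $r$-facet, let $x\in F$, and let $v\in\mathfrak g_{x,r}/\mathfrak g_{x,r+}$ be the image of a nilpotent element. A *lift* of $(F,v)$ is a Lie triple $(Y,H,X)\in\mathfrak g_{x,-r}\times\mathfrak g_{x,0}\times\mathfrak g_{x,r}$ in which $X$ maps to $v$. For $v=0$ one takes the zero triple. Given a lift, one defines:

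- the orbit $\mathcal O(F,v)=\operatorname{Ad}(G)X$;
- the pair $(F,v)$ to be *distinguished*, written $(F,v)\in I_r^d$, if no generalized $r$-facet in $\mathcal B_r(Y,H,X)$ has dimension greater than $\dim F$.

Lifts exist and are all $G$-conjugate [D, §§4.2–4.3 and Corollary 5.2.4], so these definitions do not depend on the lift. We need this only for the statement to make sense, since we shall write down a lift.

### Nevins's representatives

Write $J_j$ for the upper triangular nilpotent Jordan block of size $j$. For a partition $\lambda=(\lambda_1\ge\lambda_2\ge\cdots)$, put $J_\lambda=\bigoplus_i J_{\lambda_i}$.

For $\mathrm{SL}_n$, let $\lambda$ be a partition of $n$ and let $D=\operatorname{diag}(d_1,\dots,d_n)$ be invertible. Put $X=J_\lambda D$.

For $\mathrm{Sp}_{2n}$, let $\lambda$ be a partition of $2n$ in which $j$ has multiplicity $m_j$, with $m_j$ even for odd $j$. For each even $j$, choose an $m_j\times m_j$ matrix

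$$Q_j=q_0\oplus\dots\oplus q_0\oplus Q_j^{\rm an},\qquad q_0=\begin{pmatrix}0&1\\1&0\end{pmatrix},$$

where $Q_j^{\rm an}$ is diagonal and anisotropic. Either kind of summand may be absent. Nevins takes $Q_j^{\rm an}$ from a table; we allow any choice.

Put $l_j=jm_j/2$ and $s_j=\sum_{i<j}l_i$. Let $V(j)$ be the space with ordered basis $e_{s_j+1},\dots,e_{s_j+l_j},e_{-(s_j+1)},\dots,e_{-(s_j+l_j)}$. Define $X\in\mathfrak g$ on each nonzero $V(j)$ by

$$\begin{pmatrix}K&0\\0&-K^{t}\end{pmatrix},\quad K=J_j^{\oplus m_j/2}\qquad(j\text{ odd}),$$

$$\begin{pmatrix}K&0\oplus(-1)^{j/2}Q_j\\0&-K^{t}\end{pmatrix},\quad K=(J_{l_j})^{m_j}\qquad(j\text{ even}).$$

For both groups, set

$$E=\{x\in\mathcal A:\ \operatorname{val}X_{ab}+x_a-x_b=r\ \text{ whenever }X_{ab}\neq0\}.\tag{3}$$

For $\mathrm{SL}_n$, the equations are $x_i-x_{i+1}+\operatorname{val}d_{i+1}=r$ for $i,i+1$ in the same Jordan block. So $E$ is Nevins's $H_{\lambda,D}$.

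For $\mathrm{Sp}_{2n}$, there is an equation $x_a-x_b=r$ for each nonzero entry of each $K$, an equation $x_a+x_b=r$ for each $q_0$, and an equation $2x_a+\operatorname{val}\alpha=r$ for each diagonal entry $\alpha$ of each $Q_j^{\rm an}$. So $E$ is her $H_{\lambda,\overline{\mathcal Q}}$.

**Theorem 1** (Nevins). *Suppose $p>3(h-1)$. Then $E$ is a nonempty union of $r$-facets. Let $F$ be a maximal $r$-facet in $E$ and let $x\in F$. Then $X\in\mathfrak g_{x,r}$, and its image $v$ in $\mathfrak g_{x,r}/\mathfrak g_{x,r+}$ satisfies*

$$(F,v)\in I_r^d\qquad\text{and}\qquad\mathcal O(F,v)=\operatorname{Ad}(G)X.$$

## 3. Chains

This section only unpacks the definitions, and needs no hypothesis on $p$.

The matrix $X$ is nilpotent and has at most one nonzero entry in each row and column. So $I$ is partitioned into *chains* $C=(a_1,\dots,a_j)$, whose lengths are the parts of $\lambda$, such that

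$$Xe_{a_i}=c_ie_{a_{i+1}}\quad(1\le i<j,\ c_i\in k^\times),\qquad Xe_{a_j}=0.$$

On each chain define

$$Ye_{a_1}=0,\qquad Ye_{a_{i+1}}=i(j-i)c_i^{-1}e_{a_i},\qquad He_{a_i}=(2i-j-1)e_{a_i}.\tag{4}$$

These are the standard formulas for a Lie triple, and the three matrices have trace zero.

In the symplectic case $X_{-b,-a}=-\operatorname{sgn}(ab)X_{ab}$, so $-C=(-a_j,\dots,-a_1)$ is also a chain. Since $i(j-i)$ is unchanged by $i\mapsto j-i$, the entries of $Y$ satisfy the same relation. Hence $Y$ and $H=[X,Y]$ lie in $\mathfrak g$ for both groups.

### Self-dual chains

Call a chain *self-dual* if $G=\mathrm{Sp}_{2n}(k)$ and $C=-C$. Call it *ordinary* otherwise.

In the symplectic case, a chain of odd length has indices of a single sign, so it is ordinary. For even $j$, the chains of length $j$ start at the indices $-(s_j+i)$, $1\le i\le m_j$. The matrix of $X$ gives

$$X^{j-1}e_{-(s_j+i)}=-\sum_{i'}(Q_j)_{i'i}\,e_{s_j+i'}.$$

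So the self-dual chains of length $j$ correspond to the diagonal entries of $Q_j^{\rm an}$. If $b$ is the first index of such a chain, write $\alpha_b$ for the corresponding entry. Then $b<0$ and

$$X^{j-1}e_b=-\alpha_be_{-b},\qquad \operatorname{val}\alpha_b=2x_b+(j-1)r\quad\text{for }x\in E.\tag{5}$$

The second identity is the sum of the equations (3) along the chain.

### The space $E$

The equations (3) prescribe the successive differences of $x$ along each chain. They therefore have a unique solution $x\in\mathbb R^I$ whose sum over every chain is zero. In the symplectic case $a\mapsto-x_{-a}$ is another such solution, so it equals $x$. Thus $x\in\mathcal A$ for both groups, and $E$ is a nonempty affine space with direction

$$E_0=\{u\in\mathcal A: u\text{ is constant on every chain}\}.$$

As an intersection of hyperplanes of the arrangement, $E$ is a union of $r$-facets, and the maximal ones have dimension $\dim E$. By (1), (3) and (4),

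$$(Y,H,X)\in\mathfrak g_{x,-r}\times\mathfrak g_{x,0}\times\mathfrak g_{x,r}\qquad\text{for all }x\in E.\tag{6}$$

## 4. The main argument

In this section assume that $p\ge\lambda_1$, and that $p$ is odd in the symplectic case. The integers $i(j-i)$ in (4) are then units.

### A general point

Partition $I$ into *blocks* as follows. Each ordinary chain is a block. The union $I_0$ of all self-dual chains, if nonempty, is one further block.

If $a$ and $b$ lie in different blocks, then $x_a-x_b$ is not constant on $E$. Indeed, we may assume that $a$ lies in an ordinary chain $C$. Take $u=\mathbf 1_C-|C|/n$ for $\mathrm{SL}_n$, and $u=\mathbf 1_C-\mathbf 1_{-C}$ for $\mathrm{Sp}_{2n}$. Then $u\in E_0$ and $u_a\ne u_b$.

A real affine space is not a countable union of proper affine subspaces. So we can fix $x\in E$ such that

$$x_a-x_b\notin\mathbb Z\quad\text{whenever $a$ and $b$ lie in different blocks.}\tag{7}$$

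### Leading matrices

For $c\in k^\times$, let $c^\circ\in\mathfrak f^\times$ be the residue of $\varpi^{-\operatorname{val}c}c$. For $Z\in M_{x,s}$, define a matrix over $\mathfrak f$ by

$$\bar Z_{ab}=\begin{cases}Z_{ab}^\circ&\text{if }\operatorname{val}Z_{ab}+x_a-x_b=s,\\0&\text{otherwise.}\end{cases}$$

We use $s=r$ for $X$, $s=-r$ for $Y$, and $s=0$ for elements of $G_x$. For a product we add the values of $s$.

Then $\overline{ZZ'}=\bar Z\bar Z'$. To see this, note that each term $Z_{ab}Z'_{bc}$ of $(ZZ')_{ac}$ has valuation at least $m=s+s'-x_a+x_c$, with equality exactly when $\bar Z_{ab}\bar Z'_{bc}\ne0$. If $m\notin\mathbb Z$, both sides have $(a,c)$-entry zero. If $m\in\mathbb Z$, multiply the sum by $\varpi^{-m}$ and reduce.

These matrices act on $\mathfrak f^I$, with basis $(\bar e_a)$. In the symplectic case this space carries the reduced symplectic form. Call a vector *homogeneous* if the numbers $x_a$, for $a$ in its support, are all congruent modulo $\mathbb Z$. We record three consequences of the definition.

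**(a)** Every leading matrix sends homogeneous vectors to homogeneous vectors, since $\bar Z_{ab}\ne0$ implies $x_a\equiv x_b+s\pmod{\mathbb Z}$.

**(b)** By (3) and (4), $\bar X$ and $\bar Y$ are obtained from $X$ and $Y$ by replacing every nonzero entry $c$ with $c^\circ$. So they move basis vectors forwards and backwards along the chains, with nonzero coefficients.

**(c)** For $g\in G_x$, the matrix $\bar g$ is invertible, with inverse $\overline{g^{-1}}$. By (7), it preserves $\mathfrak f^B=\operatorname{span}\{\bar e_a:a\in B\}$ for each block $B$. In the symplectic case $\bar g$ is symplectic, because $x_{-b}-x_{-a}=x_a-x_b$ shows that the bar commutes with $\#$.

**Lemma 2.** *Let $B$ be a block. Let $U\subseteq\mathfrak f^B$ be a nonzero subspace that is spanned by homogeneous vectors and is stable under $\bar X$ and $\bar Y$.*

1. *If $B$ is an ordinary chain, then $U=\mathfrak f^B$.*
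2. *If $B=I_0$, then $U$ is not totally isotropic.*

*Proof.* Take a nonzero homogeneous vector of $U$ and apply $\bar Y$ repeatedly, stopping just before the result vanishes. This gives a nonzero homogeneous $w\in U\cap\ker\bar Y$. By (b), $w=\sum w_b\bar e_b$ is supported on first indices of chains.

If $B$ is a single chain, the vectors $w,\bar Xw,\bar X^2w,\dots$ span $\mathfrak f^B$. This proves part 1.

Now let $B=I_0$. Let $j$ be the greatest length of a chain meeting the support of $w$, and let $S$ be the set of indices in the support whose chains have length $j$. Since $\bar X^{j-1}$ kills the shorter chains, (5) gives

$$\langle w,\bar X^{j-1}w\rangle=\sum_{b\in S}\alpha_b^\circ\,w_b^2.$$

Since $w$ is homogeneous, (5) also shows that the integers $\operatorname{val}\alpha_b$, $b\in S$, have the same parity. After rescaling its variables, the form

$$\sum_{b\in S}\varpi^{-\operatorname{val}\alpha_b}\alpha_b\,t_b^2$$

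is therefore a nonzero multiple of a subform of $Q_j^{\rm an}$, so it is anisotropic over $k$. Its coefficients are units and $p$ is odd, so any nontrivial zero of its reduction would lift by Hensel's lemma. Hence $\langle w,\bar X^{j-1}w\rangle\ne0$, and both vectors lie in $U$. ∎

**Proposition 3.** *Let $g\in G_x$ and $y\in\mathcal A$. If $g\cdot y\in\mathcal B_r(Y,H,X)$, then $y\in E$. Consequently*

$$E\subseteq\mathcal B_r(Y,H,X)\subseteq G_x\cdot E.$$

*Proof.* Put $u=y-x$. We must show that $u$ is constant on every chain.

Let $(Z,s)$ be either $(g^{-1}Xg,\,r)$ or $(g^{-1}Yg,\,-r)$. Then $Z\in M_{x,s}$ by (2) and (6), and $Z\in M_{y,s}$ by (1) and the hypothesis. If $\bar Z_{ab}\ne0$, then

$$\operatorname{val}Z_{ab}+x_a-x_b=s\le\operatorname{val}Z_{ab}+y_a-y_b,$$

so $u_a\ge u_b$. Hence, for each real $t$, the space $\operatorname{span}\{\bar e_a:u_a>t\}$ is stable under $\bar g^{-1}\bar X\bar g$ and $\bar g^{-1}\bar Y\bar g$.

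Apply $\bar g$ to this space and intersect with $\mathfrak f^B$, where $B$ is a block. By (a)–(c), the result is

$$U_{B,t}=\bar g\,\operatorname{span}\{\bar e_a:a\in B,\ u_a>t\},$$

and it is spanned by homogeneous vectors and stable under $\bar X$ and $\bar Y$.

Suppose $B$ is an ordinary chain. By Lemma 2, the set $\{a\in B:u_a>t\}$ is empty or all of $B$, for every $t$. So $u$ is constant on $B$.

Suppose $B=I_0$. The space $U_{B,0}$ is totally isotropic, since $u_{-a}=-u_a$ and $\bar g$ is symplectic. By Lemma 2 it is zero. So $u\le0$ on $I_0$, and since $I_0=-I_0$, we get $u=0$ on $I_0$.

Thus $u\in E_0$ and $y\in E$. The two inclusions now follow from (6) and (2). ∎

## 5. Proof of Theorem 1

Since $p>3(h-1)$ and $h\ge2$, the prime $p$ is odd and $p>h\ge\lambda_1$. So Section 4 applies.

Section 3 shows that $E$ is a nonempty union of $r$-facets and that $\dim F=\dim E$. By (3), $v=0$ only if $X=0$. By (6), the triple $(Y,H,X)$ is a lift of $(F,v)$. Hence $\mathcal O(F,v)=\operatorname{Ad}(G)X$.

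Let $F'$ be any generalized $r$-facet in $\mathcal B_r(Y,H,X)$, and take $x\in E$ satisfying (7). By (2), there is $g\in G_x$ such that $g^{-1}F'$ meets $\mathcal A$. By Proposition 3, $g^{-1}F'\cap\mathcal A\subseteq E$. Therefore

$$\dim F'=\dim\bigl(g^{-1}F'\cap\mathcal A\bigr)\le\dim E=\dim F,\tag{8}$$

and $(F,v)$ is distinguished. ∎

## 6. Two complements

**Dimensions.** Let $\ell(\lambda)$ be the number of parts of $\lambda$, which is the number of chains. For $\mathrm{SL}_n$, an element of $E_0$ has one value per chain, subject to one linear condition. For $\mathrm{Sp}_{2n}$, it vanishes on $I_0$ and has one free value for each pair $\{C,-C\}$ of ordinary chains. Hence, respectively,

$$\dim F=\ell(\lambda)-1\qquad\text{and}\qquad\dim F=\tfrac12\Bigl(\ell(\lambda)-\sum_{j\text{ even}}\dim Q_j^{\rm an}\Bigr).$$

These are the formulas of [N, Corollaries 4.3 and 5.8].

**Small residual characteristic.** Nevins observed that maximality fails for $\mathrm{SL}_4$ with $\lambda=(4)$ and $p=3$ [N, Example 6.1]. The exact threshold is as follows. The statement concerns maximality only; it does not assert DeBacker's bijection for small $p$.

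**Proposition 4.** *Let $p$ be any prime, odd in the symplectic case, and let $(Y,H,X)$ be the triple (4). The greatest dimension of a generalized $r$-facet in $\mathcal B_r(Y,H,X)$ equals $\dim E$ if and only if $p\ge\lambda_1$.*

*Proof.* If $p\ge\lambda_1$, the proof of (8) applies unchanged, and $E\subseteq\mathcal B_r(Y,H,X)$ by (6).

Suppose $p<\lambda_1$. Define $u\in\mathbb R^I$ by requiring that on each chain $(a_1,\dots,a_j)$ it has sum zero and

$$u_{a_{i+1}}-u_{a_i}=\begin{cases}1&\text{if }p\mid i(j-i),\\0&\text{otherwise.}\end{cases}$$

The rule is symmetric under $i\mapsto j-i$, so $u\in\mathcal A$ by the uniqueness argument of Section 3. Taking $j=\lambda_1$ and $i=p$ shows that $u\notin E_0$.

By (3) and (4), $E+tu\subseteq\mathcal B_r(Y,H,X)$ for $0\le t\le1$. Indeed, the inequalities for $X$ only improve. Those for $Y$ lose $t$ only at entries where $\operatorname{val}(i(j-i))\ge1$. So $\mathcal B_r(Y,H,X)\cap\mathcal A$ contains a convex set of dimension $\dim E+1$, and hence an $r$-facet of dimension greater than $\dim E$. ∎
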